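\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\mbi}{\mathbf{i}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\mrd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title{A short proof of norm inflation for a heat equation\\ with Gaussian data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
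\maketitle

\begin{abstract}
We give an elementary proof of Chevyrev's theorem on norm inflation for
$\partial_t u=\Delta u+B(u,Du)+P(u)$ on the torus, started from Gaussian fields of regularity
$-\frac12$ truncated at frequency $N$. At this regularity the naive supremum norm estimates fail
only by a power of $\log N$, which is harmless on the time scale of the theorem. The proof
therefore reduces to a union bound, the mean and variance of one sum of independent random
variables, and a continuity argument. It also determines the spatial mean of the solution up to
an error bounded in probability. This reveals that the original statement needs a symmetry of the
variances, which is used tacitly in its proof. Changing one direction in the construction of the
data removes the need for that symmetry.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $E$ be a finite-dimensional real vector space and let $\T^d=\R^d/2\pi\Z^d$, $d\geq1$.
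This note concerns the equation
\begin{equation}\label{eq:PDE}
\partial_t u=\Delta u+B(u,Du)+P(u)\;,\qquad u|_{t=0}=u_0\in C^\infty(\T^d,E)\;.
\end{equation}
Here $P\colon E\to E$ is a polynomial of degree at most three, and
$B(u,Du)=\sum_{j=1}^d B_j(u,\partial_j u)$ for bilinear maps $B_j\colon E\times E\to E$, at least
one of which is not symmetric.

Chevyrev~\cite{Che24} showed that a sum of two suitably coupled copies of a rough Gaussian field
makes the spatial mean of $u$ large in a short time. Our aim is a simpler proof of this result.
We first state it in a brief form; the terminology is explained in Section~\ref{sec:prelim},
and the full statement is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
Let $X$ be an $E$-valued Gaussian Fourier series whose components have a common law and whose
truncations $X^N$ to frequencies $|k|\leq N$ satisfy Assumption~\ref{ass:X}. One can couple $X$
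with a copy $Y$ of itself so that, for some $c>0$, the following holds with probability tending
to $1$ as $N\to\infty$. The solution of~\eqref{eq:PDE} with $u_0=X^N+Y^N$ exists up to time
$T=(\log N)^{-21}$, and
\[
\Big|\int_{\T^d}u_T(x)\mrd x\Big|>c\log\log\log N\;.
\]
\end{theorem}

\begin{remark}
The precise version of the result, \cite[Thm.~2.13]{Che24}, prescribes a particular coupling.
For that coupling the statement is false without a further hypothesis, such as evenness of the
variances in the first coordinate of the frequency; see Appendix~\ref{app:example}. We prove it
under this hypothesis, which holds for the Gaussian free field on $\T^3$. We also prove it with
no further hypothesis for a slightly modified coupling. Remark~\ref{rem:compare} gives the details.
\end{remark}

The interest of the theorem comes from its contrast with probabilistic well-posedness.
Cao--Chatterjee~\cite{CC23} and Chandra--Chevyrev--Hairer--Shen~\cite{CCHS24} solved the
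DeTurck--Yang--Mills heat flow, an instance of~\eqref{eq:PDE}, from the three-dimensional free
field. Chevyrev--Mirsajjadi~\cite{CM24,CM26} later covered the whole subcritical regime.
As explained in~\cite{Che24}, norm inflation shows that no Banach space carrying the free field
can serve as a space of initial data for that flow.

The proof in~\cite{Che24} runs parallel to the well-posedness theory. With $v_t=e^{t\Delta}u_0$,
it estimates $B(v,Dv)-\E B(v,Dv)$ in a time-weighted Besov space, uniformly in $N$. This uses
Littlewood--Paley blocks, moment equivalence in the second Wiener chaos, and Kolmogorov's
criterion. It then subtracts the divergent drift from $u$ and solves a fixed point problem for
what remains.

Our observation is that no cancellation in the non-constant part of $B(v,Dv)$ is needed.
Up to powers of $\log N$, the functions $v_t$ and $Dv_t$ have sizes $(t+N^{-2})^{-1/4}$ and
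$(t+N^{-2})^{-3/4}$. The time integral of their product diverges only logarithmically, so $u-v$
should be bounded by a power of $\log N$. Such a bound is much larger than the effect we want to
detect. However, it only enters the equation for the mean through terms of order $t^{-3/4}$.
Their integral over $[0,T]$ gains a factor $T^{1/4}$, which absorbs any fixed power of $\log N$
once $T=(\log N)^{-M}$ with $M$ large. The only quadratic functional of the data left to study is
the single vector $\int_0^T\int_{\T^d}B(v,Dv)$. The price is that we control the non-constant
part of $u-v$ only up to powers of $\log N$, whereas~\cite{Che24} bounds it uniformly in a
negative H\"older norm. The theorem makes no assertion about that part.

Several ingredients are borrowed. The coupling, the time scale, and the identification of the
divergent term are from~\cite{Che24}, where the coupling is traced to Lyons~\cite{Lyo91}.
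Expanding around the random linear solution is standard since Bourgain~\cite{Bou96}, and the
union bound in Section~\ref{sec:linear} is the classical one for random trigonometric
polynomials, going back to Salem--Zygmund~\cite{SZ54}. For deterministic data, the strategy of
computing the low modes of one Picard iterate and bounding the rest in supremum norm appears in
Bourgain--Pavlovi\'c~\cite{BP08} and Chevyrev--Oh--Wang~\cite{COW22}. For further proofs of norm
inflation,~\cite{CM26} refers to Mirsajjadi's thesis, which we have not seen.

\section{Preliminaries and main result}\label{sec:prelim}

\subsection{Notation and classical facts}\label{subsec:notation}

Fix a basis $\{\se_p\}_{p\in A}$ of $E$ and an inner product that makes it orthonormal.
Superscripts in $A$ denote components. The torus carries normalised Lebesgue measure, and we write
$f=\sum_{k\in\Z^d}f_ke^{\mbi k\cdot x}$ and $\Pi_0f=\int_{\T^d}f$. The supremum norm is
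$|\cdot|_\infty$. Constants implicit in $\lesssim$ and $O(\cdot)$ never depend on $N$, on the
variables $k,t,x$, or on the realisation of the data.

We use the heat kernel bounds
\begin{equation}\label{eq:heat}
|e^{t\Delta}f|_\infty\leq|f|_\infty\;,\qquad |De^{t\Delta}f|_\infty\lesssim t^{-1/2}|f|_\infty\;.
\end{equation}
We also use the classical local theory for smooth data: \eqref{eq:PDE} has a unique smooth solution
on a maximal interval $[0,T_*)$, and if $T_*<\infty$, then $|u_t|_\infty+|Du_t|_\infty$ is
unbounded as $t\uparrow T_*$. This is Picard iteration in $C^1(\T^d,E)$; see
\cite[Ch.~15, \S1]{Tay11}.

\subsection{Assumptions on the equation}

After relabelling the coordinates of $\T^d$, the lack of symmetry of $B$ reads as follows.

\begin{assumption}\label{ass:B}
Two distinct indices $a,b\in A$ are given such that the vectors
$\beta_j=B_j(\se_a,\se_b)-B_j(\se_b,\se_a)$, $1\leq j\leq d$, satisfy $\beta_1\neq0$.
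\end{assumption}

For $k\in\Z^d$, put $\beta(k)=\sum_jk_j\beta_j\in E$.

\subsection{Gaussian Fourier series}

By a \emph{real Gaussian Fourier series} (GFS) we mean a random distribution $f$ on $\T^d$ with
centred Gaussian coefficients such that $f_{-k}=\overline{f_k}$, $\E f_k^2=0$ for $k\neq0$, and
the coefficients attached to different pairs $\{k,-k\}$ are independent.
An \emph{$E$-valued GFS} has independent real GFSs as its components.

\begin{assumption}\label{ass:X}
For each $N\geq3$, $X^N$ is an $E$-valued GFS with $X^N_k=0$ for $|k|>N$. There are constants
$C>0$ and $k_0\geq3$, the same for all $N$, such that $\E|X^N_k|^2\leq C(1+|k|)^{1-d}$ for all $k$
and
\[
\sigma^2(k):=\E|(X^N)^a_k|^2\geq\frac{|k|^{1-d}}{C\log|k|\,\log\log|k|}
\qquad\text{for }k_0\leq|k|\leq N\;.
\]
\end{assumption}

These are the bounds of \cite[Assumption~2.6]{Che24}, which are applied there to the components
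of $X^N$. We need the lower bound for one component only. From now on we write $X$ for $X^N$.

\subsection{Main result}

\begin{definition}\label{def:Y}
Let $\theta\in\R^d\setminus\{0\}$. Let $\CR_\theta$ be the Fourier multiplier with symbol
$\mbi\sgn(\theta\cdot k)$ if $\theta\cdot k\neq0$, and $1$ otherwise. Define $Y$ by
$Y^b=\CR_\theta X^a$, with $(Y^p)_{p\neq b}$ a copy of $(X^p)_{p\neq b}$ that is independent of $X$.
\end{definition}

The map $\CR_\theta$ preserves the law of any real GFS. Thus $Y$ is a copy of $X$ whenever $X^a$
and $X^b$ have the same law. The coupling in~\cite{Che24} is the one with $\theta=(1,0,\ldots,0)$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:B} and~\ref{ass:X} hold, and fix $\theta\neq0$ and $M>20$.
Let $u$ solve~\eqref{eq:PDE} with $u_0=X+Y$, and set $T=(\log N)^{-M}$ and
\begin{equation}\label{eq:I}
I_N=-\sum_{\theta\cdot k>0}\frac{1-e^{-2|k|^2T}}{|k|^2}\,\sigma^2(k)\,\beta(k)\;.
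\end{equation}
Then, for every sequence $\lambda_N\to\infty$,
\begin{equation}\label{eq:asymp}
\lim_{N\to\infty}\P\big[\,T_*>T\ \text{ and }\ |\Pi_0u_T-I_N|\leq\lambda_N\big]=1\;.
\end{equation}
Suppose moreover that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{case:a} $\theta=(1,0,\ldots,0)$ and $\sigma^2(k)$ is even in $k_1$;
\item\label{case:b} $\theta=(\langle z,\beta_1\rangle,\ldots,\langle z,\beta_d\rangle)$ for some
$z\in E$.
\end{enumerate}
Then there is $c>0$ such that
\begin{equation}\label{eq:inflation}
\lim_{N\to\infty}\P\big[\,T_*>T\ \text{ and }\ |\Pi_0u_T|>c\log\log\log N\big]=1\;.
\end{equation}
\end{theorem}

The choice $z=\beta_1$ in~\ref{case:b} always gives $\theta\neq0$. Since $\CR_\theta$ commutes
with Fourier truncation, Theorem~\ref{thm:intro} follows. As $T\to0$, so does
\cite[Thm.~1.1]{Che24}.

\begin{remark}\label{rem:compare}
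The assertion of \cite[Thm.~2.13]{Che24} is~\eqref{eq:inflation}, for some $M$ and $c$, with
$\theta=(1,0,\ldots,0)$ and no further condition. For this $\theta$, case~\ref{case:a} covers all
radial variances. Case~\ref{case:b} covers arbitrary variances whenever $\beta_1$ is not in the
span of $\beta_2,\ldots,\beta_d$, for instance when $d=1$. In the remaining cases,
\eqref{eq:asymp} decides the matter: for any given $M>20$, \eqref{eq:inflation} holds for some
$c>0$ if and only if $\liminf_N|I_N|/\log\log\log N>0$. Appendix~\ref{app:example} shows that
this can fail.
\end{remark}

The proof is organised as follows. Section~\ref{sec:linear} bounds the linear flow in supremum
norm, and Section~\ref{sec:zero} computes the zero mode of the first Picard iterate.
Section~\ref{sec:determin} shows, with no probability, that the zero mode of $u$ follows that
iterate. The three steps are combined in Section~\ref{sec:proof}. Throughout, we write
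\[
L=\log N\;,\qquad \tau_t=t+N^{-2}\;,\qquad v_t=e^{t\Delta}u_0\;,\qquad
S=\int_0^T\Pi_0B(v_t,Dv_t)\mrd t\;.
\]
Let $\xi_k=X_k+Y_k$ be the Fourier coefficients of $u_0$. By construction they are centred
Gaussian vectors, they are independent for different pairs $\{k,-k\}$, they vanish for $|k|>N$, and
\begin{equation}\label{eq:xi}
\E|\xi_k|^2\lesssim(1+|k|)^{1-d}\;.
\end{equation}

\section{The linear flow}\label{sec:linear}

\begin{lemma}\label{lem:linear}
With probability tending to $1$ as $N\to\infty$,
\begin{equation}\label{eq:good}
|v_t|_\infty\leq L\tau_t^{-1/4}\quad\text{and}\quad|Dv_t|_\infty\leq L\tau_t^{-3/4}
\qquad\text{for all }t\in[0,1]\;.
\end{equation}
\end{lemma}

\begin{proof}
We show that the centred Gaussian field
$\Phi(t,x)=(\tau_t^{1/4}v_t(x),\tau_t^{3/4}Dv_t(x))$ is bounded by $L$ on $[0,1]\times\T^d$.
The shell $n\leq|k|<n+1$ contains $O((1+n)^{d-1})$ lattice points. By independence
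and~\eqref{eq:xi}, for $j=0,1$,
\[
\E|D^jv_t(x)|^2\lesssim\sum_{0\leq n\leq N}(1+n)^{2j}e^{-2n^2t}
\leq e^2\sum_{n\geq0}(1+n)^{2j}e^{-2n^2\tau_t}\lesssim\tau_t^{-j-1/2}\;.
\]
Hence $\E|\Phi(t,x)|^2\lesssim1$, and there is $\kappa>0$ such that
$\P[|\Phi(t,x)|>L-1]\lesssim e^{-\kappa L^2}=N^{-\kappa L}$ at every point $(t,x)$.

The first derivatives of $\Phi$ in $t$ and $x$ are everywhere $O(N^3\sum_k|\xi_k|)$, and
$\E\sum_k|\xi_k|\lesssim N^d$. By Markov's inequality, $\Phi$ is $N^{d+4}$-Lipschitz outside an
event of probability $O(1/N)$. Choose an $N^{-d-4}$-net of $[0,1]\times\T^d$ with
$O(N^{(d+1)(d+4)})$ points. A union bound over the net gives
\[
\P\big[\sup|\Phi|>L\big]\lesssim N^{-1}+N^{(d+1)(d+4)-\kappa L}\to0\;.\qedhere
\]
\end{proof}

\section{The zero mode}\label{sec:zero}

\begin{lemma}\label{lem:zero}
We have $\E S=I_N$ and $\E|S-I_N|^2\lesssim1$, uniformly in $N$ and in $T>0$.
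\end{lemma}

\begin{proof}
Real trigonometric polynomials $f,g$ satisfy
$\Pi_0(f\partial_jg)=-\sum_kk_j\im(\overline{f_k}g_k)$. Applying this to the components of $v_t$
and integrating in time, we find
\[
S=-\sum_{k\neq0}\frac{1-e^{-2|k|^2T}}{2|k|^2}\,Q_k\;,\qquad
Q_k=\sum_{p,q\in A}\im\big(\overline{\xi^p_k}\,\xi^q_k\big)\sum_{j=1}^dk_jB_j(\se_p,\se_q)\;.
\]
The vectors $Q_k=Q_{-k}$ are independent for different pairs $\{k,-k\}$. Since $\xi_k$ is
Gaussian, \eqref{eq:xi} gives $\E|Q_k|^2\lesssim|k|^2\,\E|\xi_k|^4\lesssim|k|^{4-2d}$. Therefore
\[
\E|S-\E S|^2\lesssim\sum_{k\neq0}|k|^{-2d}<\infty\;.
\]
It remains to compute the mean. The terms of $Q_k$ with $p=q$ vanish. For $p\neq q$, the centred
variables $\xi^p_k$ and $\xi^q_k$ are independent unless $\{p,q\}=\{a,b\}$. In that case
\[
\E\im\big(\overline{\xi^a_k}\,\xi^b_k\big)
=\E\im\big(\overline{X^a_k}\,(\CR_\theta X^a)_k\big)=\sgn(\theta\cdot k)\,\sigma^2(k)\;,
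\]
and exchanging $a$ and $b$ flips the sign. So $\E Q_k=\sgn(\theta\cdot k)\sigma^2(k)\beta(k)$,
and pairing $k$ with $-k$ yields~\eqref{eq:I}.
\end{proof}

\begin{lemma}\label{lem:lower}
In cases~\ref{case:a} and~\ref{case:b} of Theorem~\ref{thm:main},
$|I_N|\gtrsim\log\log\log N$ for large $N$.
\end{lemma}

\begin{proof}
Consider the sum of non-negative terms
\[
J=\sum_{\theta\cdot k>0}\frac{1-e^{-2|k|^2T}}{|k|^2}\,\sigma^2(k)\;\theta\cdot k\;.
\]
In case~\ref{case:b}, $\langle z,I_N\rangle=-J$. In case~\ref{case:a}, the identity
$\sigma^2(-k)=\sigma^2(k)$ shows that $\sigma^2$ is invariant under
$(k_1,k')\mapsto(k_1,-k')$. The coefficients of $\beta_2,\ldots,\beta_d$ in~\eqref{eq:I} then
cancel, and $I_N=-J\beta_1$. In both cases $|I_N|\gtrsim J$.

Let $N$ be large and let $m$ be an integer with $M\log L\leq m\leq L$. Because
$\frac12<\log2<1$, the shell $2^m\leq|k|<2^{m+1}$ lies in the range
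$\max(k_0,T^{-1/2})\leq|k|\leq N$. It contains $\gtrsim2^{md}$ lattice points with
$\theta\cdot k\geq\frac12|\theta||k|$. By Assumption~\ref{ass:X}, each of them contributes
$\gtrsim2^{-md}/(m\log m)$ to $J$. Thus
\[
J\gtrsim\sum_{M\log L\leq m\leq L}\frac1{m\log m}
=\log\log L-\log\log(M\log L)+O(1)\gtrsim\log\log L\;.\qedhere
\]
\end{proof}

\section{Deterministic bounds}\label{sec:determin}

\begin{lemma}\label{lem:determin}
For all sufficiently large $N$, every smooth $u_0$ that obeys~\eqref{eq:good} has $T_*>T$ and
\[
|\Pi_0u_T-\Pi_0u_0-S|\lesssim L^5T^{1/4}=L^{5-M/4}\;.
\]
\end{lemma}

\begin{proof}
On $[0,T_*)$, the difference $w=u-v$ satisfies
\begin{equation}\label{eq:Duhamel}
w_t=\int_0^te^{(t-s)\Delta}\big(B(v_s,Dv_s)+G_s\big)\mrd s\;,\qquad
G=B(u,Dw)+B(w,Dv)+P(u)\;.
\end{equation}
The function $\rho(t)=|w_t|_\infty+t^{1/2}|Dw_t|_\infty$ is continuous and $\rho(0)=0$.

Suppose that $t\leq T$, $t<T_*$, and $\rho\leq L^4$ on $[0,t]$. For $0<s\leq t$ we have
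$s^{-1/4}\geq L^5$, so $|u_s|_\infty\leq Ls^{-1/4}+L^4\leq2Ls^{-1/4}$. Bounding the three terms
of $G$ in turn gives
\begin{equation}\label{eq:G}
|G_s|_\infty\lesssim Ls^{-1/4}\cdot L^4s^{-1/2}+L^4\cdot Ls^{-3/4}+(Ls^{-1/4})^3
\lesssim L^5s^{-3/4}\;.
\end{equation}
Also $|B(v_s,Dv_s)|_\infty\lesssim L^2/\tau_s$ by~\eqref{eq:good}. Hence, by~\eqref{eq:heat},
\[
\rho(t)\lesssim\int_0^t\Big(\frac t{t-s}\Big)^{1/2}
\Big(\frac{L^2}{\tau_s}+\frac{L^5}{s^{3/4}}\Big)\mrd s
\lesssim L^3+L^5t^{1/4}\lesssim L^3\;.
\]
For the middle inequality, split the integral at $t/2$. On $[0,t/2]$ the first factor is at most
$\sqrt2$, and $\int_0^1\tau_s^{-1}\mrd s\lesssim L$. On $[t/2,t]$ the first factor has integral at
most $2t$, and $\tau_s\geq s\geq t/2$.

For large $N$ we conclude that $\rho(t)<L^4$. By continuity, $\rho$ therefore never reaches $L^4$
on $[0,T]\cap[0,T_*)$. The blow-up criterion of Section~\ref{subsec:notation} gives $T_*>T$,
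and~\eqref{eq:G} holds on all of $(0,T]$. Finally, the heat flow preserves means,
so~\eqref{eq:Duhamel} gives
\[
|\Pi_0u_T-\Pi_0u_0-S|=\Big|\int_0^T\Pi_0G_s\mrd s\Big|\lesssim L^5T^{1/4}\;.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemmas~\ref{lem:linear} and~\ref{lem:determin}, with probability tending to $1$ we have
$T_*>T$ and
\[
|\Pi_0u_T-I_N|\leq|\xi_0|+|S-I_N|+O(L^{5-M/4})\;.
\]
The last term tends to $0$ since $M>20$. The first two have bounded second moments,
by~\eqref{eq:xi} and Lemma~\ref{lem:zero}. Chebyshev's inequality now gives~\eqref{eq:asymp}.
In cases~\ref{case:a} and~\ref{case:b}, Lemma~\ref{lem:lower} allows us to take
$\lambda_N=|I_N|/2$, and~\eqref{eq:inflation} follows.\qed

\appendix

\section{A counterexample without symmetry}\label{app:example}

Let $\theta=(1,0,\ldots,0)$. The computation at the start of \cite[Sec.~4]{Che24} states that
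$\Pi_0(f\,\partial_j\CR_\theta f)=0$ for $j\neq1$. The correct value is
$-2\sum_{k_1>0}k_j|f_k|^2$, which equals $-\frac12$ for $f=\cos(x_1+x_2)$ and $j=2$.
In case~\ref{case:a} these terms have mean zero. In general they do not, and they can cancel the
term with $j=1$, as we now show.

Take $d=2$, $A=\{a,b,p\}$, $P=0$, and
\[
B(u,Du)=u^a\,(\partial_1-2\partial_2)u^b\;\se_p\;,\qquad\text{so that}\quad
\beta(k)=(k_1-2k_2)\,\se_p\;.
\]
Give all three components of $X$ the variances $\sigma^2(0)=1$ and
\[
\sigma^2(k)=\frac{2+\sgn(k_1k_2)}{|k|}\;,\qquad 0<|k|\leq N\;.
\]
Assumptions~\ref{ass:B} and~\ref{ass:X} hold, as do the hypotheses of \cite[Thm.~2.13]{Che24}.
The components $u^a$ and $u^b$ solve the linear heat equation. Hence $T_*=\infty$ and
$\Pi_0u_T=\xi_0+S$ for every $T>0$.

For $m,n\geq1$, the two frequencies $(m,\pm n)$ contribute to~\eqref{eq:I} a function of
$m^2+n^2$ multiplied by
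\[
3(m-2n)+(m+2n)=4(m-n)\;.
\]
These contributions cancel when $m$ and $n$ are exchanged. Only the frequencies $(m,0)$ remain,
so $|I_N|\leq\sum_{m\geq1}2m^{-2}$. By Lemma~\ref{lem:zero}, $\E|\Pi_0u_T|^2$ is bounded uniformly
in $N$ and $T$. Thus~\eqref{eq:inflation} fails for $\theta=(1,0)$, whatever the values of $M$ and
$c$. For the same $B$ and $X$ it holds with $\theta=(1,-2)$, by case~\ref{case:b}.

\end{document}
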